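\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A Short Proof of Almost Everywhere Convergence for Singularly Perturbed Monotone Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network with fast negative feedback may become monotone when its fast variables are eliminated. Wang and Sontag proved that, for a sufficient separation of time scales, almost all trajectories of the full system then converge to equilibria. Their proof uses Fenichel's invariant manifolds and stable fibers together with Hirsch's generic convergence theorem. This paper gives a short, self-contained proof that uses none of these tools. The full system is shown to have eventually positive derivatives with respect to one explicit cone, and an integration shows that the trajectories of such a system have finite average length. The proof needs only $C^1$ data and no assumption on the set of equilibria.
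\end{abstract}

\section{Introduction}

Monotonicity is one of the few structural properties that force a nonlinear system to settle down even when it has several stable states. By a theorem of Hirsch \cite{Hirsch}, almost all bounded trajectories of a strongly monotone flow approach the set of equilibria. Biochemical models often fall outside the usual orthant version of this theory because they contain negative feedback loops. Some of these loops, however, are fast, and they disappear in the quasi-steady-state approximation.

Wang and Sontag \cite{WS} showed that almost everywhere convergence passes from such an approximation to the full model, and applied this to the double phosphorylation cycle. Their argument is geometric. The vector field is cut off and extended to the whole space, so that the theorems of Fenichel and Sakamoto \cite{Fenichel,Sakamoto} provide a slow invariant manifold and a smooth family of stable fibers. Hirsch's theorem is applied on the manifold. The exceptional null set is then carried along the fibers and back through the initial layer. Niu and Xie \cite{NX} also use the geometric theory, for cones of rank two.

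The proof given here has two steps, both elementary.

First, \emph{the full system is itself eventually monotone}. Let $\psi_t$ be the reduced flow, $C$ its cone, and $y=m_0(x)$ the steady state of the fast variables. In the singular limit, the time-$t$ map of the full system becomes $(x,y)\mapsto(\psi_t(x),m_0(\psi_t(x)))$. For large $t$, the derivative of this map sends the nonzero vectors of
\[
\Gamma=\{(u,v)\mid u\in C,\ |v|\le \ell(u)\}
\]
into the interior of $\Gamma$, provided that the linear functional $\ell$ is large enough on $C$. This property has to be checked only on a bounded time interval, where a compactness argument transfers it to the perturbed system.

Second, \emph{eventually positive derivatives force finite average length}. If the velocity of a trajectory enters $\Gamma$ or $-\Gamma$, the trajectory becomes monotone and its remaining length is bounded. Until then, the velocity is exponentially small compared with the image of a fixed positive vector under the linearized flow. That image is bounded on average over initial states, by the fundamental theorem of calculus.

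The closest precedent for the first step is the work of Ofir, Lorenzetti and Margaliot \cite{OLM}, who also replace geometric singular perturbation theory by a cone for the full system. Their cones are quadratic, and they require the slow and fast Jacobians to satisfy Lyapunov-type inequalities with constant matrices throughout the state space, which \cite{WS} does not assume. Eventual monotonicity of non-monotone biological models was studied by spectral methods in \cite{SM}. The reduction to a bounded time interval is the device used for regular perturbations in \cite{Hirsch,WS}. Our Lemma~\ref{l:fast} is a form of Tikhonov's theorem \cite{Tikhonov} for a system together with its linearization.

As for the second step, it is known that smooth strongly monotone systems converge generically without any condition on their equilibria. See Pol\'a\v cik \cite{Polacik} and Smith and Thieme \cite{ST}, and \cite{EHS,NWZ} for measure-theoretic versions. The usual route is through the limit set dichotomy, which we do not need. The contraction estimate that we use is the classical one of Birkhoff and Hopf \cite{Birkhoff,Hopf}. Forni and Sepulchre \cite{FS} and Sontag \cite{Sontag} use such contraction to compare the velocity with positive tangent vectors, and slicing by ordered lines goes back to \cite{Hirsch}. What appears to be new is the use of $\Gamma$ under the hypotheses of \cite{WS}, and the bound on the average length. None of the results just cited is used in the proof.

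Section~\ref{state} lists the hypotheses and states the theorem. The length bound is proved in Section~\ref{pre}, and Section~\ref{details} constructs the cone and completes the proof. Section~\ref{application} returns to the examples of \cite{WS}, and Section~\ref{conclusion} contains closing comments.

\section{Statement of the Main Theorem}
\label{state}

Consider the system
\begin{equation}
\label{eqn:full}
\frac{dx}{dt}=f_0(x,y,\eps),\qquad \eps\frac{dy}{dt}=g_0(x,y,\eps),
\end{equation}
where $0<\eps\le\eps_0$. We write $C^r_b$ for the $C^r$ functions that are bounded together with their derivatives of order at most $r$. Norms are Euclidean. The hypotheses are those of \cite{WS}, with the same numbering, except that any integer $r\ge1$ is allowed.

\begin{description}
\item[A1] The maps $f_0$ and $g_0$, with values in $\R^n$ and $\R^m$, are $C^r_b$ on $U\times V\times[0,\eps_0]$, where $U\subset\R^n$ and $V\subset\R^m$ are bounded open sets.

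\item[A2] Some $C^r_b$ map $m_0:U\to V$ satisfies $g_0(x,m_0(x),0)=0$ on $U$.

\item[A3] For each fixed $x\in U$, the equilibrium $m_0(x)$ of $dy/d\tau=g_0(x,y,0)$ is globally asymptotically stable on $V$.

\item[A4] For each $x\in U$, the matrix $B(x):=D_yg_0(x,m_0(x),0)$ is Hurwitz.

\item[A5] Compact convex sets $D_\eps\subset U\times V$, $\eps\in[0,\eps_0]$, are given, and they vary continuously in the Hausdorff metric. For $\eps>0$, the set $D_\eps$ is positively invariant under \eqref{eqn:full}.

\item[A6] On the compact set $K_0:=\{x\in U\mid (x,m_0(x))\in D_0\}$, the flow $\psi_t$ of the reduced system
\begin{equation}
\label{eqn:reduced}
\frac{dx}{dt}=f_0(x,m_0(x),0)
\end{equation}
has eventually positive derivatives with respect to a cone $C\subset\R^n$ (see Definitions~\ref{d:cone} and~\ref{d:epd}).
\end{description}

\begin{rk}
In \cite{WS} it is also assumed that $r>1$ and that the equilibria in $D_\eps$ form a totally disconnected set (assumption {\bf A7} there). Neither is needed here, so the following statement contains Theorem~1 of \cite{WS}.
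\end{rk}

\begin{thm}
\label{thm:main}
Suppose that {\bf A1}--{\bf A6} hold. Then there is $\eps^*\in(0,\eps_0)$ with the following property. If $0<\eps<\eps^*$, then for Lebesgue almost every initial state in $D_\eps$ the forward trajectory of \eqref{eqn:full} has finite length and converges to an equilibrium.
\end{thm}

\section{Flows with Eventually Positive Derivatives}
\label{pre}

This section concerns a single flow, with no small parameter.

\begin{define}
\label{d:cone}
A \emph{cone} is a closed set $\Gamma\subset\R^N$, $\Gamma\ne\{0\}$, such that $\Gamma+\Gamma\subset\Gamma$, $\R_+\Gamma\subset\Gamma$ and $\Gamma\cap(-\Gamma)=\{0\}$. We write $w\le w'$ when $w'-w\in\Gamma$.
\end{define}

The convex hull of the unit vectors of a cone $\Gamma$ is compact and does not contain $0$. Separating it from $0$ and rescaling, we obtain a linear functional $\lambda$ with
\begin{equation}
\label{eqn:lambda}
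\lambda(w)\ge|w|\qquad\text{for all }w\in\Gamma .
\end{equation}
Note also that $0\notin\Int\Gamma$.

Let $F$ be a $C^1$ vector field on an open subset of $\R^N$, and let $\phi_t$ be its local flow. The velocity solves the variational equation, that is,
\begin{equation}
\label{eqn:velocity}
F(\phi_t(p))=D\phi_t(p)F(p).
\end{equation}

\begin{define}
\label{d:epd}
The flow has \emph{eventually positive derivatives} on a set $X$, with respect to $\Gamma$, if there is $T>0$ such that $D\phi_t(p)w\in\Int\Gamma$ whenever $t\ge T$, $p\in X$ and $w\in\Gamma\setminus\{0\}$.
\end{define}

\begin{lemma}
\label{l:length}
Let $X$ be compact, convex and positively invariant, and let $\phi_t$ have eventually positive derivatives on $X$. Then the length
\[
L(p):=\int_0^\infty|F(\phi_t(p))|\,dt
\]
satisfies $\int_XL(p)\,dp<\infty$. In particular, for almost every $p\in X$ the forward trajectory has finite length and converges to an equilibrium.
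\end{lemma}

\begin{proof}
Take $\Gamma$, $T$ and $\lambda$ as above, fix a unit vector $e\in\Int\Gamma$, and put $R=\max_X\lambda-\min_X\lambda$. For $p\in X$ and $k=0,1,\dots$, define
\[
e_k=e_k(p)=D\phi_{kT}(p)e,\qquad w_k=F(\phi_{kT}(p)),\qquad A_k=D\phi_T(\phi_{kT}(p)).
\]
Then $e_k\in\Int\Gamma$, $e_{k+1}=A_ke_k$, and $w_{k+1}=A_kw_k$ by \eqref{eqn:velocity}.

\medskip\noindent
\emph{Step 1: $e_k$ is bounded on average.}
The function $\lambda(e_k(p))$ is the derivative of $\lambda\circ\phi_{kT}$ in the direction $e$. A line parallel to $e$ that meets $X$ does so in a segment $[p_-,p_+]$. The integral of $\lambda(e_k)$ over this segment is $\lambda(\phi_{kT}(p_+))-\lambda(\phi_{kT}(p_-))\le R$. By Fubini's theorem,
\begin{equation}
\label{eqn:average}
\int_X\lambda(e_k(p))\,dp\le RS\qquad\text{for all }k,
\end{equation}
where $S$ is the $(N-1)$-dimensional volume of the projection of $X$ onto $e^\perp$.

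\medskip\noindent
\emph{Step 2: a velocity outside $\Gamma\cup(-\Gamma)$ is small compared with $e_k$.}
The vectors $D\phi_T(q)w$ with $q\in X$, $w\in\Gamma$ and $\lambda(w)=1$ form a compact subset of $\Int\Gamma$. Hence there is $\eta\in(0,1)$ such that $z\ge\eta z'$ for any two such vectors $z,z'$. By homogeneity,
\begin{equation}
\label{eqn:minor}
A_kw\ \ge\ \eta\,\frac{\lambda(w)}{\lambda(e_k)}\,e_{k+1}\qquad\text{for all }w\in\Gamma .
\end{equation}
Suppose that $ae_k\le w_k\le be_k$, and put $c=\lambda(w_k)/\lambda(e_k)$. Applying \eqref{eqn:minor} to $w_k-ae_k$ and to $be_k-w_k$ gives
\[
\big(a+\eta(c-a)\big)e_{k+1}\ \le\ w_{k+1}\ \le\ \big(b-\eta(b-c)\big)e_{k+1}.
\]
The two new coefficients differ by $(1-\eta)(b-a)$. Since $e\in\Int\Gamma$ and $F$ is bounded on $X$, there is $b_0>0$, independent of $p$, with $-b_0e\le w_0\le b_0e$. By induction there are numbers $a_k,b_k$ such that
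\[
a_ke_k\le w_k\le b_ke_k,\qquad b_k-a_k=2b_0(1-\eta)^k .
\]
If $w_k\notin\Gamma\cup(-\Gamma)$, then necessarily $a_k<0<b_k$, and \eqref{eqn:lambda} yields
\begin{equation}
\label{eqn:small}
|w_k|\le\lambda(w_k-a_ke_k)+|a_k|\,\lambda(e_k)\le4b_0(1-\eta)^k\lambda(e_k).
\end{equation}

\medskip\noindent
\emph{Step 3: summation.}
Let $\kappa$ be the first index with $w_\kappa\in\Gamma\cup(-\Gamma)$, and let $\kappa=\infty$ if there is none. By \eqref{eqn:velocity}, the length traveled during $[kT,(k+1)T]$ is at most $M|w_k|$, where $M=T\max\{\|D\phi_t(q)\|\mid 0\le t\le T,\ q\in X\}$. For $k<\kappa$ we estimate this by \eqref{eqn:small}.

If $\kappa<\infty$, choose $\sigma=\pm1$ with $\sigma w_\kappa\in\Gamma$. For $t\ge(\kappa+1)T$, identity \eqref{eqn:velocity} gives $\sigma F(\phi_t(p))\in\Gamma$, and so
\[
|F(\phi_t(p))|\le\sigma\frac{d}{dt}\lambda(\phi_t(p)).
\]
The length traveled after time $\kappa T$ is therefore at most $T\max_X|F|+R$. In all cases,
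\[
L(p)\le T\max_X|F|+R+4b_0M\sum_{k=0}^\infty(1-\eta)^k\lambda(e_k(p)).
\]
The right side is integrable over $X$ by \eqref{eqn:average}, so $L(p)<\infty$ almost everywhere. A trajectory of finite length has a limit in $X$, and the limit of a trajectory is an equilibrium.
\end{proof}

\section{Details of the Proof}
\label{details}

From now on {\bf A1}--{\bf A6} are in force, and $\phi^\eps_t$ is the flow of \eqref{eqn:full}. Its derivative is governed by the variational equation
\begin{equation}
\label{eqn:var}
\frac{du}{dt}=D_xf_0\,u+D_yf_0\,v,\qquad \eps\frac{dv}{dt}=D_xg_0\,u+D_yg_0\,v,
\end{equation}
whose coefficients are evaluated at $(x(t),y(t),\eps)$.

\subsection{The fast variables}

After the initial layer, $y$ and $v$ are determined in the limit by $x$ and $u$.

\begin{lemma}
\label{l:fast}
Let $\eps_j\to0^+$ and $s_j/\eps_j\to\infty$. Let $(x_j,y_j,u_j,v_j)$ solve \eqref{eqn:full} and \eqref{eqn:var} with $\eps=\eps_j$, and suppose that $(x_j,y_j)\in D_{\eps_j}$ and $|(u_j,v_j)|\le1$ on $[0,s_j]$. If $x_j(s_j)\to\bar x$ and $u_j(s_j)\to\bar u$, then
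\[
\bar x\in K_0,\qquad y_j(s_j)\to m_0(\bar x),\qquad v_j(s_j)\to Dm_0(\bar x)\bar u .
\]
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence for which the conclusion holds. Consider the functions
\[
\tau\mapsto(x_j,y_j,u_j,v_j)(s_j+\eps_j\tau),\qquad -s_j/\eps_j\le\tau\le0 .
\]
By {\bf A1}, these functions and their derivatives are uniformly bounded, and the derivatives of the $x$ and $u$ components are $O(\eps_j)$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $(-\infty,0]$ to a bounded function $(\bar x,Y(\tau),\bar u,W(\tau))$. By {\bf A5}, $(\bar x,Y(\tau))\in D_0$. Passing to the limit in the integrated equations, we get
\[
Y'=g_0(\bar x,Y,0),\qquad W'=D_xg_0(\bar x,Y,0)\bar u+D_yg_0(\bar x,Y,0)W .
\]

Since $Y$ stays in a compact subset of $V$, its $\alpha$-limit set is a nonempty compact invariant subset of $V$. By the attraction in {\bf A3}, this set contains $m_0(\bar x)$. Thus $Y(\tau_i)\to m_0(\bar x)$ for some $\tau_i\to-\infty$, and the stability in {\bf A3} forces $Y\equiv m_0(\bar x)$. In particular, $\bar x\in K_0$.

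Differentiating the identity in {\bf A2} gives $D_xg_0(\bar x,m_0(\bar x),0)=-B(\bar x)Dm_0(\bar x)$. Hence $Z=W-Dm_0(\bar x)\bar u$ is a bounded solution of $Z'=B(\bar x)Z$ on $(-\infty,0]$. By {\bf A4}, $Z(0)=e^{\tau B(\bar x)}Z(-\tau)\to0$ as $\tau\to\infty$. So $Y(0)=m_0(\bar x)$ and $W(0)=Dm_0(\bar x)\bar u$, as required.
\end{proof}

\subsection{A cone for the full system}

Let $C$ and $T$ be the cone and the time provided by {\bf A6}. By \eqref{eqn:lambda}, there is a linear functional $\ell$ on $\R^n$ with $\ell(u)\ge(1+\sup_U\|Dm_0\|)\,|u|$ for all $u\in C$. The set
\[
\Gamma:=\{(u,v)\in\R^n\times\R^m\mid u\in C,\ |v|\le\ell(u)\}
\]
is a cone. If $x\in U$ and $u\in\Int C$, then $|Dm_0(x)u|<\ell(u)$, and therefore
\begin{equation}
\label{eqn:interior}
(u,Dm_0(x)u)\in\Int\Gamma .
\end{equation}

\begin{lemma}
\label{l:cone}
There is $\eps^*\in(0,\eps_0)$ such that, for $0<\eps<\eps^*$, the flow $\phi^\eps_t$ has eventually positive derivatives on $D_\eps$ with respect to $\Gamma$.
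\end{lemma}

\begin{proof}
Every $t\ge T$ is a sum of numbers in $[T,2T]$. By the chain rule and the invariance of $D_\eps$, it is enough to show that, for small $\eps$, the matrix $D\phi^\eps_t(p)$ maps $\Gamma\setminus\{0\}$ into $\Int\Gamma$ for all $p\in D_\eps$ and $t\in[T,2T]$.

Suppose not. Then there are $\eps_j\to0^+$, times $t_j\in[T,2T]$, and solutions $(x_j,y_j,u_j,v_j)$ of \eqref{eqn:full} and \eqref{eqn:var} with $\eps=\eps_j$ and $(x_j,y_j)\in D_{\eps_j}$, such that $w_j:=(u_j,v_j)$ satisfies
\begin{equation}
\label{eqn:bad}
w_j(0)\in\Gamma\setminus\{0\},\qquad w_j(t_j)\notin\Int\Gamma .
\end{equation}
Multiplying $w_j$ by a positive constant, we arrange that
\begin{equation}
\label{eqn:norm}
\max_{[0,2T]}|w_j|=|w_j(s_j)|=1\qquad\text{for some }s_j\in[0,2T].
\end{equation}
By {\bf A1}, the functions $x_j$ and $u_j$ are then uniformly bounded and uniformly Lipschitz on $[0,2T]$. Pass to a subsequence along which $x_j\to x$ and $u_j\to u$ uniformly, $t_j\to t_*$, $s_j$ converges, and $s_j/\eps_j$ has a limit in $[0,\infty]$.

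For each fixed $t\in(0,2T]$, Lemma~\ref{l:fast} gives
\[
x(t)\in K_0,\qquad y_j(t)\to m_0(x(t)),\qquad v_j(t)\to Dm_0(x(t))u(t).
\]
Since $K_0$ and $C$ are closed, $x(0)\in K_0$ and $u(0)\in C$. Dominated convergence in the integrated equations for $x_j$ and $u_j$ shows that $x$ solves \eqref{eqn:reduced} and that
\[
\frac{du}{dt}=\big[D_xf_0(x,m_0(x),0)+D_yf_0(x,m_0(x),0)Dm_0(x)\big]u .
\]
This is the variational equation of \eqref{eqn:reduced}, so $u(t)=D\psi_t(x(0))u(0)$. There are two cases.

\begin{enumerate}
\item $u(0)\ne0$. Then $u(t_*)\in\Int C$ by {\bf A6}. Lemma~\ref{l:fast}, applied at the times $t_j$, and \eqref{eqn:interior} give
\[
w_j(t_j)\to\big(u(t_*),Dm_0(x(t_*))u(t_*)\big)\in\Int\Gamma .
\]
This contradicts \eqref{eqn:bad}.

\item $u(0)=0$. Then $u\equiv0$. Also $w_j(0)\to0$, because $|v_j(0)|\le\ell(u_j(0))$. If $s_j/\eps_j\to\infty$, Lemma~\ref{l:fast} gives $w_j(s_j)\to0$. If $s_j/\eps_j$ is bounded, Gronwall's inequality for \eqref{eqn:var} gives
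\[
|w_j(s_j)|\le e^{\Lambda s_j/\eps_j}|w_j(0)|\to0,
\]
where $\Lambda$ depends only on $\eps_0$ and the bounds in {\bf A1}. Either way, \eqref{eqn:norm} is contradicted. \qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $\eps^*$ from Lemma~\ref{l:cone}, and let $0<\eps<\eps^*$. By {\bf A5}, the set $D_\eps$ is compact, convex and positively invariant. By Lemma~\ref{l:cone}, the flow $\phi_t^\eps$ has eventually positive derivatives on it. Lemma~\ref{l:length} with $X=D_\eps$ gives the conclusion.
\end{proof}

\section{Applications}
\label{application}

\subsection{The dual futile cycle}

The main example in \cite{WS} is the mass-action model of double phosphorylation, where $\eps$ is the ratio of total kinase to total substrate. Wang and Sontag check {\bf A1}--{\bf A6} from the equations, but obtain {\bf A7} from a separate theorem on the number of steady states. With Theorem~\ref{thm:main}, that count is no longer needed for their convergence result.

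\subsection{One slow variable}

The second example in \cite{WS} is
\[
\frac{dx}{dt}=\gamma(y_1,\dots,y_m)-\beta(x),\qquad \eps\frac{dy_i}{dt}=-d_iy_i-\alpha_i(x),\quad d_i>0,
\]
where the equilibria are required to be countable. This restriction can be removed. Assume only that $\gamma$, $\beta$ and the $\alpha_i$ are $C^1$, that the $\alpha_i$ are bounded, and that $\beta(x)\to\pm\infty$ as $x\to\pm\infty$.

Choose $b_i>\sup|\alpha_i|/d_i$ and put $Q=\prod_i[-b_i,b_i]$. Choose $a>0$ so that $\beta(a)$ and $-\beta(-a)$ both exceed $\max_Q|\gamma|$. The vector field points into the box $D_\eps:=[-a,a]\times Q$, which gives {\bf A5}. Assumptions {\bf A1}--{\bf A4} hold on any bounded open box $U\times V$ containing it, with $m_0(x)=(-\alpha_i(x)/d_i)_i$. Assumption {\bf A6} holds with $C=[0,\infty)$, since the derivative of a scalar flow is positive. Hence, for small $\eps$, almost every trajectory in the box converges to an equilibrium, even if the equilibria form a continuum.

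\section{Conclusions}
\label{conclusion}

Fast negative feedback can destroy monotonicity for every orthant order. Under the hypotheses of Wang and Sontag, however, the full system still has eventually positive derivatives for a cone that does not depend on $\eps$. The singular limit is therefore needed only on a bounded time interval. The behavior for large time follows from one integral estimate, which shows that almost every trajectory has finite length.

\end{document}
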